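\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Vis}{Vis}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ST}{\mathrm{T}^1}
\newcommand{\Cc}{\mathrm{C}_{\mathrm c}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\inv}{^{-1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\abs}[1]{\lvert #1\rvert}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Expanding curves and tangent horocycles]{Expanding curves on
hyperbolic manifolds and their tangent horocycles}
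\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Shah's theorem on the limiting distribution of
an analytic curve pushed by the geodesic flow of a finite volume
hyperbolic manifold, including its finer form on $\SO(n,1)/\Gamma$.

At time $t$ the curve is replaced by tangent horocyclic arcs of length
about $e^{t/2}$. Along such an arc, closeness to a cusp or to a totally
geodesic submanifold is measured by explicit quadratic polynomials whose
leading coefficients do not depend on $t$. This formula and a covering
lemma for intervals give both non-divergence and avoidance of the
singular sets.

The only theorem on unipotent flows that we quote is Ratner's
classification of invariant measures.
\end{abstract}

\maketitle

\section{Introduction}

The idea of this article can be seen in the upper half-space. Draw a
unit speed $\mathrm C^2$ curve in the horizontal plane at a small height
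$y$. An arc of Euclidean length $\delta\sqrt y$ deviates from its
tangent segment by $O(\delta^2y)$, that is, by a hyperbolic distance
$O(\delta^2)$. The tangent segment is a long piece of a horocycle. Over
the length of this segment, a hemisphere of radius $\rho$ bends away
from a straight line by about $\delta^2y/\rho$. So it can follow the
segment at bounded hyperbolic distance only if $\rho\gtrsim\delta^2$,
however small $y$ is. A closed totally geodesic submanifold has only
finitely many lifts of that size near the curve. Thus the arc is short
enough to be treated as a unipotent orbit, and long enough to get away
from all but finitely many lifts.

We use this observation to reprove a theorem of Shah. Let $M$ be a
hyperbolic manifold of finite volume and dimension $n\geq2$, let
$\{g_t\}$ be the geodesic flow on $\ST M$, and let
$\Vis:\ST\HH^n\to\partial\HH^n$ send a vector to the forward endpoint of
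its geodesic. Throughout, $I$ is a compact interval of length
$\abs I>0$.

\begin{theo}[{\cite[Theorem 1.2]{S1}}]\label{thm:geom}
Let $\psi:I\to\ST M$ be an analytic curve with a lift
$\tilde\psi:I\to\ST\HH^n$ such that $\Vis\circ\tilde\psi$ is not
constant. There are a finite volume hyperbolic manifold $M_1$, of
dimension $m\geq 2$, and a totally geodesic immersion $\Phi:M_1\to M$
such that
\[
\lim_{t\to\infty}\frac1{\abs I}\int_If(g_t\psi(s))\,ds
=\int_{\ST M_1}f(\mathrm D\Phi(v))\,dv,\qquad\forall f\in\Cc(\ST M),
\]
where $dv$ is the normalized Liouville measure. The map $\Phi$ lifts to
an isometric embedding $\tilde\Phi:\HH^m\to\HH^n$ with
$\Vis(\tilde\psi(I))\subset\partial\tilde\Phi(\HH^m)$.
\end{theo}

If $\Vis(\tilde\psi(I))$ lies in no proper subsphere of $\partial\HH^n$
(points count as subspheres), then $m=n$, and the limit is the Liouville
measure of $\ST M$.

\subsection{The statements on homogeneous spaces}

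Write the vectors of $V=\R^{n+1}$ as $v=(v_+,v',v_-)$ with
$v'\in\R^{n-1}$, and put $\ip vv=\abs{v'}^2-2v_+v_-$. As in \cite{S1},
$G=\SO(n,1)$ is the connected orthogonal group of this form. For
$t\in\R$ and $w\in\R^{n-1}$ define
\begin{equation}\label{eq:action}
\begin{split}
a_tv&=(e^tv_+,\ v',\ e^{-t}v_-),\\
u(w)v&=(v_++w\cdot v'+\tfrac12\abs w^2v_-,\ v'+v_-w,\ v_-).
\end{split}
\end{equation}
Then $a_tu(w)a_{-t}=u(e^tw)$. Let $A=\{a_t\}$ and $N=\{u(w)\}$, let
$N^-$ be the transpose of $N$, and let $K_0=\SO(n-1)$ be the group of
rotations of $v'$.

Put $e_+=(1,0,0)$, $e_-=(0,0,1)$ and $o=(e_++e_-)/\sqrt2$. Then
$\HH^n=Go$, and $\partial\HH^n$ is the set of null lines. We identify
$\ST\HH^n$ with $K_0\backslash G$ by attaching to $g$ the initial
velocity of the geodesic $t\mapsto(a_tg)\inv o$. The geodesic flow
becomes left multiplication by $a_t$, and the visual map becomes
\[
p(g)=\R\,g\inv e_-.
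\]
The fibres of $p$ are the cosets $P^-g$, where $P^-=N^-K_0A$.

Let $\Gamma$ be a lattice in $G$. The next statement is the main result
of \cite{S1}. There it is formulated for $\theta=u\circ\phi$, with
$\phi:I\to\R^{n-1}$ analytic and nonconstant. This is a special case,
because $p\circ u$ is injective.

\begin{theo}[{\cite[Theorem 1.8]{S1}}]\label{thm:main}
Let $\theta:I\to G$ be analytic with $p\circ\theta$ nonconstant, and let
$x=g\Gamma\in G/\Gamma$. There are a closed subgroup $H\subset G$, an
element $h_1\in G$ and an analytic map $\zeta:I\to K_0$ with the
following properties. The orbit $H\Gamma/\Gamma$ is closed and carries
an $H$-invariant probability measure $\mu_H$, and for all
$f\in\Cc(G/\Gamma)$,
\begin{equation}\label{eq:main}
\lim_{t\to\infty}\int_If(a_t\theta(s)x)\,ds
=\int_I\int f(\zeta(s)h_1y)\,d\mu_H(y)\,ds.
\end{equation}
The group $h_1Hh_1\inv$ contains $A$ and meets $N$ nontrivially, and
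\begin{equation}\label{eq:incl}
\theta(s)g\in N^-\zeta(s)h_1H,\qquad\forall s\in I.
\end{equation}
\end{theo}

\begin{theo}[{\cite[Theorems 1.6 and 1.7]{S1}}]\label{thm:unif}
Let $\theta:I\to G$ be analytic, and suppose that $p(\theta(I))$ lies in
no proper subsphere. Then for every $f\in\Cc(G/\Gamma)$,
\[
\lim_{t\to\infty}\frac1{\abs I}\int_If(a_t\theta(s)x)\,ds=\int f\,d\mu_G,
\]
uniformly for $x$ in compact subsets of $G/\Gamma$.
\end{theo}

All three theorems will come from one statement about horocyclic arcs.
In order to apply it inside a closed orbit, we allow a compact factor.
Let $\tG=G\times C$, where $C$ is a compact Lie group acting trivially
on $V$. Let $\Gamma$ be a lattice in $\tG$ whose projection to $C$ is
dense, and let $\mu$ be the invariant probability measure on
$X=\tG/\Gamma$. The group $\Gamma$ acts on $\HH^n$ through a lattice of
$G$.

A subspace $E\subset V$ of signature $(m,1)$, with $m\geq2$, defines a
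hyperbolic subspace $\HH_E=\HH^n\cap E$ with boundary sphere
$\partial E$. Call $E$ \emph{rational} if the quotient of $\HH_E$ by its
stabilizer in $\Gamma$ has finite volume. Call a point of
$\partial\HH^n$ \emph{generic} if it is not a cusp point of $\Gamma$ and
does not lie on $\partial E$ for any rational $E\neq V$.

\begin{theo}\label{thm:arcs}
Let $g_i\to g$ in $\tG$ with $p(g)$ generic, let $t_i\to\infty$, and let
$w\in\R^{n-1}\smallsetminus\{0\}$. Then for every $f\in\Cc(X)$,
\[
\lim_{i\to\infty}\int_0^1f\bigl(u(re^{t_i/2}w)a_{t_i}g_i\Gamma\bigr)\,dr
=\int_Xf\,d\mu.
\]
\end{theo}

\subsection{Earlier work}

The proof in \cite{S1} twists the curve by the centralizer of $A$ to
obtain unipotent invariance, and then applies Ratner's
theorem~\cite{Ra}. To control the limit it uses $(C,\alpha)$-good
functions~\cite{KM}, Dani's non-divergence criterion~\cite{Da}, a lemma
on all representations of $\SL(2,\R)$, and the linearization
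technique~\cite{DM,MS} in exterior powers of the Lie algebra. L.~Yang
\cite{LY} and P.~Yang \cite{PY} extended this scheme to larger groups.

Shah \cite{S2} treated $\mathrm C^n$ curves by Taylor approximation on
shrinking arcs, a method developed further by Shah and
P.~Yang~\cite{SY}. The work closest to ours is that of Shin~\cite{Shin}
on products of groups $\SO(n,1)$. For a single factor it covers
$\mathrm C^2$ curves, and it uses parameter intervals of length
$e^{-t/2}$, as we do. Theorem~\ref{thm:arcs} and
Proposition~\ref{prop:curves} are close to the one-factor case of
\cite[Theorems 1.2 and 1.1]{Shin}. The passage from shrinking arcs to
the whole curve is due to these authors. The exponent $1/2$ also appears
in Str\"ombergsson's theorem on closed horocycles~\cite{St}. The proofs
in \cite{S2,Shin} still rest on non-divergence criteria, on estimates in
general representations of $\SL(2,\R)$ and on linearization, and
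\cite{Shin} also uses Kempf's invariant theory.

We claim novelty only for the proof, which is shorter for three reasons.
\begin{enumerate}
\item The curve is replaced by its tangent line. Unipotent invariance is
then immediate, and neither a twist nor $(C,\alpha)$-good functions are
needed.
\item Only the standard representation $V$ occurs. The representation
theory reduces to reading off two coefficients in
formula~\eqref{eq:quadratic}.
\item Several lifts of a submanifold may pass near the same point, as
long as their number is bounded. So there are no self-intersection sets
to remove, and one estimate handles both cusps and submanifolds.
\end{enumerate}
That estimate, Lemma~\ref{lem:cover}, is a variant of the comparison of
sublevel sets of polynomials which goes back to Margulis~\cite{Ma} and
underlies \cite{Da,DM} and \cite[\S4]{S1}. Counting nearby sheets is
familiar from the construction of Margulis functions; see \cite{MO}. The
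backward flow argument in \S\ref{sec:singular} is used for cusps in
\cite[\S3]{S2}.

Besides Ratner's theorem, we quote only standard facts on lattices
(\S\ref{subsec:obstacles}) and on subgroups of $\SO(n,1)$
(Theorem~\ref{thm:DO}).

\section{Non-divergence of the arcs}\label{sec:nondiv}

In \S\S\ref{sec:nondiv}--\ref{sec:singular} we keep the hypotheses of
Theorem~\ref{thm:arcs}. Put
\[
c_i(r)=u(re^{t_i/2}w)a_{t_i}g_i,
\]
and let $\nu_i$ be the image of Lebesgue measure on $[0,1]$ under
$r\mapsto c_i(r)\Gamma$. Our first goal is tightness.

\begin{theo}\label{thm:tight}
For every $\eta>0$ there is a compact set $\cK\subset X$, depending only
on $X$ and $\eta$, such that $\nu_i(\cK)\geq1-\eta$ for all large $i$.
\end{theo}

\subsection{Obstacles}\label{subsec:obstacles}

We recall two standard facts.

The first is the description of the cusps~\cite{GR}. There is a
$\Gamma$-invariant set $\cP$ of null vectors, one on each cusp point,
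such that the horoballs $\{y\in\HH^n:\ip yv^2<1\}$, $v\in\cP$, are
pairwise disjoint. For every $\epsilon>0$, the complement of the union
of the horoballs $\{\ip yv^2<\epsilon\}$ is compact modulo $\Gamma$. If
$X$ is compact then $\cP$ is empty.

The second concerns a rational subspace $E$. If $\tG_E$ is its
stabilizer, then the map $\tG_E/(\tG_E\cap\Gamma)\to X$ is proper
\cite[Theorem 1.13]{Rag}. Hence the family $\{\HH_{E'}:E'\in\Gamma E\}$
is locally finite. Also $E$ is spanned by the attracting lines of
finitely many loxodromic elements of $\Gamma$, so there are only
countably many rational subspaces.

An \emph{obstacle} $\sigma$ is either a vector $v\in\cP$ or a rational
subspace $E\neq V$. We fix a list of \emph{vectors of $\sigma$}, say
$v_1,\dots,v_d$. It consists of $v$ alone in the first case, and of an
orthonormal basis of $E^\perp$ in the second. Let $\partial\sigma$ be
the point $\R v$ or the sphere $\partial E$. In both cases a null line
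belongs to $\partial\sigma$ exactly when it is orthogonal to every
$v_j$. Therefore, for $h\in\tG$,
\begin{equation}\label{eq:endpoint}
p(h)\in\partial\sigma\iff(hv_j)_+=0\text{ for all }j.
\end{equation}
Define
\[
D_\sigma(h)=\sum_j\ip{hv_j}o^2
=\frac12\sum_j\bigl((hv_j)_++(hv_j)_-\bigr)^2.
\]
Thus $D_v(h)<1$ means that $h\inv o$ lies in the horoball of $v$, while
$D_E(h)=\sinh^2\operatorname{dist}(h\inv o,\HH_E)$. We have
$D_\sigma(h\gamma)=D_{\gamma\sigma}(h)$ for $\gamma\in\Gamma$.

From now on, $\Sigma$ denotes either $\cP$ or the $\Gamma$-orbit of one
rational subspace $E\neq V$. There are countably many such families.
Disjoint horoballs form a locally finite family, by volume comparison.
So in both cases:
\begin{equation}\label{eq:finite}
\begin{gathered}
\text{for every compact $\Omega\subset\tG$ and every $R>0$,}\\
\text{the set $\{\sigma\in\Sigma:\textstyle\min_\Omega D_\sigma\leq R\}$
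is finite.}
\end{gathered}
\end{equation}
Put
\begin{align*}
\cO_\Sigma(\epsilon)&=\{h\Gamma:D_\sigma(h)<\epsilon
\text{ for some }\sigma\in\Sigma\},\\
\kappa_\Sigma(h\Gamma)&=\#\{\sigma\in\Sigma:D_\sigma(h)<1\}.
\end{align*}
The set $\cO_\Sigma(\epsilon)$ is open, and $\kappa_\Sigma$ is bounded
on compact sets by \eqref{eq:finite}. Moreover $\kappa_\cP\leq1$, and
$X\smallsetminus\cO_\cP(\epsilon)$ is compact.

\subsection{The quadratic formula}

Let $v\in V$ and $b=g_iv$. By \eqref{eq:action},
\begin{equation}\label{eq:quadratic}
-\sqrt2\,\ip{c_i(r)v}o
=\bigl(e^{t_i}b_++e^{-t_i}b_-\bigr)
+\bigl(e^{t_i/2}\,w\cdot b'\bigr)r
+\bigl(\tfrac12\abs w^2b_-\bigr)r^2.
\end{equation}
In particular $D_\sigma(c_i(r))$ is a nonnegative polynomial in $r$ of
degree at most~$4$.

\begin{lemma}\label{lem:basic}
Fix $\Sigma$. If $i$ is large, then
$\max_{0\leq r\leq1}D_\sigma(c_i(r))\geq1$ for every $\sigma\in\Sigma$.
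\end{lemma}

\begin{proof}
Suppose that for infinitely many $i$ the inequality fails for some
$\sigma_i\in\Sigma$. For each vector $v$ of $\sigma_i$, the polynomial
\eqref{eq:quadratic} is bounded by $\sqrt2$ on $[0,1]$, so its
coefficients are bounded by an absolute constant. The leading
coefficient and then the constant term give
\[
(g_iv)_-=O(1),\qquad(g_iv)_+=O(e^{-t_i}),
\]
with constants depending only on $w$. Hence $D_{\sigma_i}(g_i)$ is
bounded. By \eqref{eq:finite}, one obstacle $\sigma$ occurs infinitely
often among the $\sigma_i$. In the limit, $(gv)_+=0$ for each vector $v$
of $\sigma$. By \eqref{eq:endpoint} this contradicts the genericity of
$p(g)$.
\end{proof}

\subsection{A covering lemma}

\begin{lemma}\label{lem:cover}
Let $\{q_\sigma\}$ be a countable family of nonnegative polynomials of
degree at most $4$, each with $\max_{[0,1]}q_\sigma\geq1$. Let
$Z\subset[0,1]$ be a Borel set such that, for every $r\in Z$, at most
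$\kappa$ indices satisfy $q_\sigma(r)<1$. Then for $0<\epsilon<1$,
\[
\abs{\{r\in Z:q_\sigma(r)<\epsilon\text{ for some }\sigma\}}
\leq16\kappa\epsilon^{1/4}.
\]
\end{lemma}

\begin{proof}
Consider the pairs $(\sigma,J)$ in which $J$ is a component of
$\{r\in[0,1]:q_\sigma(r)<1\}$ that meets $Z$. Since $J\neq[0,1]$, we
have $q_\sigma=1$ at an endpoint of $J$. If the set
$\{r\in J:q_\sigma(r)<\epsilon\}$ has measure $\beta>0$, it contains
five points at mutual distances at least $\beta/5$. Lagrange
interpolation at these points gives $1\leq5\epsilon(5\abs J/\beta)^4$.
So $\beta\leq8\epsilon^{1/4}\abs J$, and it remains to show that
$\sum\abs J\leq2\kappa$.

For each pair, mark a point of $J\cap Z$. Suppose that a point $r$ lies
in the intervals of $2\kappa+1$ pairs. These pairs have distinct indices
$\sigma$, and $\kappa+1$ of them have their marks in the same closed
half-line issuing from $r$. Among these marks, the one nearest to $r$
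lies in all $\kappa+1$ intervals. As it belongs to $Z$, this is
impossible. So no point is covered more than $2\kappa$ times.
\end{proof}

\begin{cor}\label{cor:estimate}
Let $Y\subset X$ be a Borel set on which $\kappa_\Sigma\leq\kappa$, and
let $0<\epsilon<1$. Then
$\nu_i(Y\cap\cO_\Sigma(\epsilon))\leq16\kappa\epsilon^{1/4}$ for all
large $i$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:basic}, we may apply Lemma~\ref{lem:cover} to
$q_\sigma=D_\sigma\circ c_i$ and $Z=\{r:c_i(r)\Gamma\in Y\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Apply the corollary with $\Sigma=\cP$, $Y=X$ and $\kappa=1$. Take
$\cK=X\smallsetminus\cO_\cP(\epsilon)$, where $\epsilon<1$ satisfies
$16\epsilon^{1/4}\leq\eta$.
\end{proof}

\section{Unipotent invariance and ergodic components}

By Theorem~\ref{thm:tight}, every weak$^*$ limit point $\lambda$ of
$(\nu_i)$ is a probability measure. Let $W=\{u(\tau w):\tau\in\R\}$.
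Translation by $u(\tau w)$ shifts the parameter $r$ by
$\tau e^{-t_i/2}$, which tends to $0$. Hence \emph{$\lambda$ is
$W$-invariant}.

To describe its ergodic components we use two known results.

\begin{theo}[Ratner \cite{Ra}]\label{thm:ratner}
Every ergodic $W$-invariant probability measure on $X$ is the
$F$-invariant probability measure on a closed orbit $Fz$, for some
closed connected subgroup $F\subset\tG$ containing $W$.
\end{theo}

\begin{theo}[Di Scala and Olmos \cite{DO}]\label{thm:DO}
A connected Lie subgroup of $\SO(m,1)$, closed or not, that acts
irreducibly on $\R^{m+1}$ is equal to $\SO(m,1)$.
\end{theo}

For each family $\Sigma$ define the \emph{singular set}
\[
S_\Sigma=\{y\in X:\text{for every $\epsilon>0$, }
a_{-k}y\in\cO_\Sigma(\epsilon)\text{ for all large }k\in\N\}.
\]
It is a Borel set. Note that $y\in S_\cP$ whenever $a_{-k}y$ leaves
every compact set.

\begin{prop}\label{prop:components}
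An ergodic $W$-invariant probability measure on $X$ is either
$G$-invariant or carried by one of the sets $S_\Sigma$.
\end{prop}

\begin{proof}
Let $F$ and $z=h\Gamma$ be given by Theorem~\ref{thm:ratner}. The
stabilizer in $F$ of any point of $Fz$ is a lattice in $F$.

Suppose first that $F$ preserves a null line. The only null line
preserved by $W$ is $\R e_+$, so $F\subset K_0AN\times C$. If an element
of $F$ has $A$-component $a_t$, then its adjoint action on the Lie
algebra of $F$ has determinant of modulus $e^{t\dim(F\cap N)}$. Since
$F$ contains $W$ and is unimodular, $t=0$. So $F\subset K_0N\times C$.

Let $y\in Fz$. Its stabilizer in $F$ is infinite, because $F$ is not
compact. Conjugation by $a_{-k}$ eventually moves each element of this
stabilizer into the compact set
$\Omega=K_0\{u(w'):\abs{w'}\leq1\}\times C$. So the number of elements
of $\Omega$ that fix $a_{-k}y$ tends to infinity. Since $\Gamma$ is
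discrete, the number of elements of $\Omega$ that fix a point is bounded
on compact subsets of $X$. Hence $Fz\subset S_\cP$.

Now suppose that $F$ preserves no null line. Then every $F$-invariant
subspace of $V$ is nondegenerate, since otherwise its radical would be
such a line. So $V$ is an orthogonal sum of irreducible subspaces, one
of which, say $E$, has signature $(m,1)$. The unipotent group $W$ acts
trivially on the positive definite space $E^\perp$. Hence $E$ contains
the image of $u(w)-1$, which is spanned by $e_+$ and $(0,w,0)$. In
particular $e_+\in E$ and $m\geq2$.

Write $\SO(E)$ and $\SO(E^\perp)$ for the connected orthogonal groups,
so that $F\subset\SO(E)\times\SO(E^\perp)\times C$. By
Theorem~\ref{thm:DO}, $F$ projects onto $\SO(E)$. Therefore
$F\cap\SO(E)$ is normal in the simple group $\SO(E)$. It contains $W$,
so $F\supset\SO(E)$. If $E=V$, the measure is $G$-invariant.

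Let $E\neq V$. The group $F$ acts properly and transitively on $\HH_E$,
and $F\cap h\Gamma h\inv$ is a lattice in $F$. So $E'=h\inv E$ is
rational. Any $h'\in Fh$ maps $E'$ onto $E$, which contains $e_+$. Thus
$(h'v)_-=0$ for all $v\perp E'$, and
\[
D_{E'}(a_{-k}h')=e^{-2k}D_{E'}(h')\longrightarrow0.
\]
Hence $Fz\subset S_{\Gamma E'}$.
\end{proof}

\section{Behaviour of the arcs near the singular sets}\label{sec:singular}

\begin{prop}\label{prop:null}
If $\lambda$ is a limit point of $(\nu_i)$, then $\lambda(S_\Sigma)=0$
for every~$\Sigma$.
\end{prop}

\begin{proof}
Given $\eta>0$, take $\cK$ from Theorem~\ref{thm:tight}. Let $\kappa$
bound $\kappa_\Sigma$ on $\cK$, and choose $\epsilon<1$ with
$16\kappa\epsilon^{1/4}\leq\eta$. By Corollary~\ref{cor:estimate},
$\nu_i(\cO_\Sigma(\epsilon))\leq2\eta$ for all large $i$. Since this set
is open,
\begin{equation}\label{eq:small}
\lambda(\cO_\Sigma(\epsilon))\leq2\eta.
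\end{equation}
The choice of $\epsilon$ did not depend on $w$ or on $(t_i)$. For fixed
$k$, the arcs $a_{-k}c_i$ are the arcs $c_i$ formed with $t_i-k$ and
$e^{-k/2}w$ in place of $t_i$ and $w$. So \eqref{eq:small} also holds
for the image of $\lambda$ under $a_{-k}$. By Fatou's lemma,
\[
\lambda(S_\Sigma)\leq\liminf_{k\to\infty}
\lambda(a_k\cO_\Sigma(\epsilon))\leq2\eta.\qedhere
\]
\end{proof}

\section{Proofs of the theorems of the Introduction}

\begin{proof}[\bf Proof of Theorem~\ref{thm:arcs}]
Let $\lambda$ be a limit point of $(\nu_i)$. There are countably many
families $\Sigma$. So Propositions~\ref{prop:components}
and~\ref{prop:null} show that almost every $W$-ergodic component of
$\lambda$ is $G$-invariant, and hence so is $\lambda$. The lift of
$\lambda$ to $G\times C$ is then the product of Haar measure on $G$ with
a finite measure on $C$. The latter is right invariant under the dense
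projection of $\Gamma$, so it is a Haar measure too. Thus $\lambda=\mu$.
\end{proof}

Next we pass from arcs to curves, still on $X=\tG/\Gamma$.

\begin{prop}\label{prop:curves}
Let $\theta:I\to G$ be a $\mathrm C^2$ map, let $g_i\to g$ in $\tG$, and
let $t_i\to\infty$. Assume that for almost every $s$ the derivative
$(p\circ\theta)'(s)$ is nonzero and $p(\theta(s)g)$ is generic. Then for
all $f\in\Cc(I\times X)$,
\[
\lim_{i\to\infty}\int_If(s,a_{t_i}\theta(s)g_i\Gamma)\,ds
=\int_I\int_Xf(s,y)\,d\mu(y)\,ds.
\]
The assumption holds if $\theta$ is analytic, $p\circ\theta$ is
nonconstant, and $p(\theta(I)g)\not\subset\partial E$ for every rational
$E\neq V$.
\end{prop}

\begin{proof}
Denote the integrand on the left by $f_i(s)$, and extend it by zero
outside $I$. Put $\bar f(s)=\int f(s,y)\,d\mu(y)$. For $\delta>0$ let
\[
\Delta_\delta(s)=\limsup_{i\to\infty}
\Bigl|\int_0^1f_i(s+r\delta e^{-t_i/2})\,dr-\bar f(s)\Bigr|.
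\]
Shifting the argument of $f_i$ by at most $\delta e^{-t_i/2}$ changes
its integral over $I$ by $o(1)$. So, by Fubini's theorem and Fatou's
lemma,
\[
\limsup_{i\to\infty}\Bigl|\int_If_i\,ds-\int_I\bar f\,ds\Bigr|
\leq\int_I\Delta_\delta(s)\,ds.
\]
By bounded convergence, it suffices to show that
$\Delta_\delta(s)\to0$ as $\delta\to0$, for each interior point $s$ at
which the assumption holds.

Fix such an $s$. Multiplication $P^-\times N\to G$ is a diffeomorphism
near the identity. So for small $\tau$,
\[
\theta(s+\tau)=b(\tau)u(\phi(\tau))\theta(s),\qquad
\phi(\tau)=\tau w+O(\tau^2),
\]
where $b(\tau)\in P^-$ tends to $e$ as $\tau\to0$. Here $w\neq0$,
because $(p\circ\theta)'(s)\neq0$. For $\tau=r\delta e^{-t/2}$ with
$0\leq r\leq1$, this gives
\[
a_t\theta(s+\tau)=\bigl(a_tb(\tau)a_{-t}\bigr)\cdot
u\bigl(e^t(\phi(\tau)-\tau w)\bigr)\cdot
u(re^{t/2}\delta w)a_t\theta(s).
\]
As $t\to\infty$, the first factor tends to $e$ uniformly in $r$, since
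conjugation by $a_t$ does not expand $P^-$. The second factor is
$u(O(\delta^2))$, with a constant independent of $r$, $t$ and $\delta$.
Theorem~\ref{thm:arcs} applies to the third factor, with
$\theta(s)g_i$ and $\delta w$ in place of $g_i$ and $w$. The uniform
continuity of $f$ now shows that $\Delta_\delta(s)\to0$.

In the analytic case, $(p\circ\theta)'$ has finitely many zeros. For
each of the countably many obstacles $\sigma$, \eqref{eq:endpoint}
describes $\{s:p(\theta(s)g)\in\partial\sigma\}$ as the common zero set
of analytic functions. This set is not all of $I$, so it is finite.
\end{proof}

From here on, $\Gamma$ is a lattice in $G$.

\begin{proof}[\bf Proof of Theorem~\ref{thm:unif}]
For every $g\in G$, the set $p(\theta(I)g)=g\inv p(\theta(I))$ lies in
no proper subsphere. So Proposition~\ref{prop:curves}, with $C$ trivial,
gives the stated limit along any $t_i\to\infty$ and any convergent
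sequence of base points. This is equivalent to uniform convergence on
compact sets.
\end{proof}

The last two proofs use the following fact. If $K_1$ is a compact
subgroup of a Lie group $G_1$, then an analytic curve in
$K_1\backslash G_1$ lifts to an analytic curve in $G_1$. Indeed, its
horizontal lift for an invariant connection solves an analytic
differential equation.

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Replacing $\theta$ by $\theta g$, we may assume that $g=e$. Choose a
rational subspace $E$ of least dimension with
$p(\theta(I))\subset\partial E$; there is one, since $V$ is rational.
Let $(m,1)$ be its signature. Choose $h_1\in G$ that maps $E$ onto
$\{v:v'\in\R^{m-1}\times\{0\}\}$. Replace $\Gamma$, $E$ and $\theta$ by
$h_1\Gamma h_1\inv$, $h_1E$ and $\theta h_1\inv$. If a group $H$
satisfies the theorem for the new data with $h_1=e$, then $h_1\inv Hh_1$
satisfies it for the old data. So we may assume that $h_1=e$. Then
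$\SO(E)=\SO(m,1)$ contains $A$ and meets $N$ nontrivially.

The group $\Lambda=\Gamma\cap(\SO(E)\times\SO(E^\perp))$ has index at
most two in the stabilizer of $E$ in $\Gamma$. It is therefore a lattice
in $\SO(E)\times\SO(E^\perp)$. Let $C$ be the closure of its projection
to $\SO(E^\perp)$, and put
\[
H=\SO(E)\times C.
\]
Then $\Lambda=H\cap\Gamma$ is a lattice in $H$ with dense projection to
$C$. By \cite[Theorem 1.13]{Rag}, $H/\Lambda$ embeds properly in
$G/\Gamma$, as the closed orbit $H\Gamma/\Gamma$.

The compact group $\SO(m)\subset\SO(E)$ is transitive on $\partial E$.
So there is an analytic map $l:I\to\SO(E)$ with $p\circ l=p\circ\theta$.
Then $\theta l\inv$ is an analytic curve in $P^-=N^-K_0A$. After
absorbing its $A$-component into $l$, we obtain
\[
\theta(s)=n(s)\zeta(s)l(s),\qquad
n(s)\in N^-,\quad\zeta(s)\in K_0,\quad l(s)\in\SO(E),
\]
with all three factors analytic. This proves \eqref{eq:incl}.

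A subspace $E'\subsetneq E$ that is rational for $\Lambda$ is also
rational for $\Gamma$. By the minimality of $E$, the sphere
$\partial E'$ does not contain $p(l(I))$. Hence
Proposition~\ref{prop:curves} applies to the curve $l$, the space
$H/\Lambda$ and the function $(s,y)\mapsto f(\zeta(s)y)$. It gives
\[
\lim_{t\to\infty}\int_If(\zeta(s)a_tl(s)\Gamma)\,ds
=\int_I\int f(\zeta(s)y)\,d\mu_H(y)\,ds.
\]
Finally $a_t\theta(s)=(a_tn(s)a_{-t})\,\zeta(s)a_tl(s)$, and
$a_tn(s)a_{-t}\to e$ uniformly on $I$. This proves \eqref{eq:main}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:geom}]
Passing to a double cover if necessary, we may assume that $M$ is
orientable. Then $M=\Gamma\backslash\HH^n$ for a torsion-free lattice
$\Gamma\subset G$, and $\ST M=K_0\backslash G/\Gamma$. Lift $\tilde\psi$
to an analytic map $\theta:I\to G$, so that
$\Vis\circ\tilde\psi=p\circ\theta$. Take $E$, $\Lambda$ and $H$ from the
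preceding proof, normalized so that $h_1=e$.

Put $M_1=\Lambda\backslash\HH_E$. Let $\Phi$ be induced by the inclusion
$\tilde\Phi:\HH_E\to\HH^n$, whose boundary contains
$\Vis(\tilde\psi(I))$. A function on $\ST M$ is a $K_0$-invariant
function on $G/\Gamma$, so $\zeta$ drops out of \eqref{eq:main}. The
limit measure is therefore the image of $\mu_H$ in $\ST M$. Now $H$ acts
isometrically and transitively on $\ST\HH_E=(K_0\cap H)\backslash H$. So
this image is the normalized Liouville measure of $\ST M_1$, pushed
forward by $\mathrm D\Phi$.
\end{proof}

\section{Scope of the method}

Proposition~\ref{prop:curves} uses smoothness only through the expansion
$\phi(\tau)=\tau w+O(\tau^2)$ at almost every point. Analyticity serves
to verify its hypotheses, and to make $\zeta$ analytic.

Two features of $\SO(n,1)$ keep the argument short. Every obstacle is
described by vectors of the standard representation, and the factor
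$\abs w^2$ in \eqref{eq:quadratic} is nonzero in every direction. We do
not recover the results of \cite{LY,PY,Shin} for larger ambient groups,
where other representations must be considered. Since the proof relies
on Theorem~\ref{thm:ratner}, it gives no rate of convergence.

\end{document}
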